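\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\SFH}{\operatorname{SFH}}

\title[Alternating links and orderability]{On alternating links, strong L-spaces and the groups they obstruct}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Two families of L-spaces are known, for combinatorial reasons, to have non-left-orderable fundamental groups: $2$-fold branched covers of non-split alternating links, and strong L-spaces. We determine exactly what each of the two arguments detects. Alternating diagrams on surfaces characterize diffuse groups, while strong sutured L-spaces characterize left-orderable groups. In particular, some closed hyperbolic $3$-manifold with non-left-orderable group is not dominated by the $2$-fold branched cover of any non-split alternating link. The first characterization rests on a maximum principle, which also shows that the meridian of a hyperbolic alternating knot has length less than $2$. We do not settle the L-space conjecture.
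\end{abstract}

\maketitle

\section{Introduction}

All $3$-manifolds below are orientable, and $\Sigma(L)$ denotes the $2$-fold cover of $S^3$ branched over a link $L$.

A rational homology sphere $Y$ is an \emph{L-space} if $\widehat{\operatorname{HF}}(Y)$ has rank $|H_1(Y;\bZ)|$. A non-trivial group is \emph{left-orderable} if it has a total order invariant under left multiplication. Boyer, Gordon and Watson \cite{BGW} proposed that these notions are complementary.

\begin{conjecture}\label{conj}
For an irreducible rational homology sphere $Y$, the group $\pi_1(Y)$ fails to be left-orderable precisely when $Y$ is an L-space.
\end{conjecture}

This is known for graph manifolds \cite{BC,HRRW}; see \cite{MZ} for recent work on the related question of taut foliations. Among the first hyperbolic evidence was the theorem of \cite{BGW} that $\pi_1(\Sigma(L))$ is not left-orderable when $L$ is non-split and alternating. Greene \cite{Greene} gave a second proof, and Levine and Lewallen \cite{LL} extended the result to strong L-spaces.

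To deduce that $Y$ is an L-space from non-orderability, one needs some way to turn a failure of orderability into topology. It is natural to ask whether every such failure is explained by a homomorphism from the group of one of these standard L-spaces. This paper answers that question for alternating links, and for strong L-spaces with sutured boundary. Our results fall short of Conjecture \ref{conj}, and they do not verify it for any new manifold.

The answer for alternating links involves a weakening of orderability due to Bowditch \cite{Bowditch}.

\begin{definition}
Let $A$ be a subset of a group $\Gamma$. An element $x\in A$ is extreme if there is no $g\neq 1$ in $\Gamma$ with $xg\in A$ and $xg^{-1}\in A$. The group is diffuse if each non-empty finite subset has an extreme element.
\end{definition}

Left-orderable groups are diffuse, because the largest element of $A$ is extreme. The converse holds for amenable groups \cite{LM}. It fails in general: Dunfield \cite[Appendix]{KR} found a closed hyperbolic $3$-manifold whose group is diffuse and not left-orderable.

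\begin{theorem}\label{thm:alt}
If $L$ is a non-split alternating link, then every homomorphism from $\pi_1(\Sigma(L))$ to a diffuse group is trivial.
\end{theorem}

This strengthens \cite[Theorem 8]{BGW}. It also shows that $\pi_1(\Sigma(L))$ is not diffuse whenever $\Sigma(L)$ is hyperbolic. By comparison, Kionke and Raimbault \cite{KR} established this for the Weeks manifold by a computer search.

Theorem \ref{thm:alt} has a converse once diagrams are allowed to lie on any closed oriented surface. A \emph{$\Gamma$-colouring} of a diagram assigns an element $a_i\in\Gamma$ to each arc $i$ so that
\begin{equation}\label{eq:wada}
a_k=a_ja_i^{-1}a_j
\end{equation}
at each crossing with over-arc $j$ and under-arcs $i,k$. This relation is due to Wada \cite{Wada} and is the one used in \cite{BGW}.

\begin{theorem}\label{thm:diffuse}
A group $\Gamma$ is diffuse if and only if all $\Gamma$-colourings of all connected alternating diagrams on closed oriented surfaces are constant.
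\end{theorem}

Alternating diagrams therefore cannot see the difference between diffuse and left-orderable groups. Recall that a closed $3$-manifold \emph{dominates} another if it maps to it with non-zero degree.

\begin{corollary}\label{cor:dom}
There is a closed hyperbolic $3$-manifold with non-left-orderable fundamental group that is not dominated by $\Sigma(L)$ for any non-split alternating link $L$.
\end{corollary}

The obstruction of Levine and Lewallen behaves differently. Call a balanced sutured manifold $(M,\gamma)$ with $R_-(\gamma)$ connected a \emph{strong sutured L-space} if $H_1(M,R_-(\gamma);\bZ)$ is finite and some balanced diagram for $(M,\gamma)$ has exactly $|H_1(M,R_-(\gamma);\bZ)|$ Floer generators. Then $\SFH(M,\gamma)$ is free and lies in a single $\bZ/2$-grading, so $(M,\gamma)$ is a sutured L-space in the sense of \cite{FJR}. When $\partial M$ is a sphere this is the notion of a strong L-space.

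\begin{theorem}\label{thm:strong}
For a non-trivial group $\Gamma$, the following are equivalent:
\begin{itemize}
\item[(a)] $\Gamma$ is not left-orderable.
\item[(b)] There is a strong sutured L-space $(M,\gamma)$ and a non-trivial homomorphism $\pi_1(M)\to\Gamma$ that is trivial on $\pi_1(R_-(\gamma))$.
\end{itemize}
\end{theorem}

The implication (b) $\Rightarrow$ (a) is the argument of \cite{LL}; the new implication is (a) $\Rightarrow$ (b). It says that every failure of left-orderability, in any group, is witnessed by a $3$-manifold with minimal Floer homology. We do not know whether the witness can be taken closed when $\Gamma$ is a $3$-manifold group. Greene and Levine \cite{GL} ask whether all closed strong L-spaces are branched covers of alternating links. If they are, Corollary \ref{cor:dom} shows that it cannot.

Trace fields of alternating $\pi$-orbifolds are constrained in \cite{BGW} by way of actions on the circle. The proof of Theorem \ref{thm:alt} gives a constraint on all representations in $PSL_2(\bC)$. Each crossing $c$ of a diagram determines an element $g_c\in\pi_1(\Sigma(L))$, up to inversion, which is represented by the lift of the crossing arc (see \S\ref{sec:colour}).

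\begin{theorem}\label{thm:trace}
Let $D$ be an alternating diagram of a non-split link $L$ and let $\rho\colon\pi_1(\Sigma(L))\to PSL_2(\bC)$ be non-trivial. Then $D$ has a crossing $c$ with $\rho(g_c)\neq1$ and $|\tr\rho(g_c)|<2$. Consequently a closed hyperbolic $3$-manifold dominated by $\Sigma(L)$ has a closed geodesic of length less than $2\log(1+\sqrt2)$.
\end{theorem}

The constant is the one in Bowditch's criterion for diffuseness \cite{Bowditch}, which is refined in \cite{KR}. The same computation with parabolic meridians has the following application.

\begin{corollary}\label{cor:meridian}
The meridian of a hyperbolic alternating knot has length less than $2$ on the maximal cusp. For a hyperbolic alternating link and any choice of cusp neighbourhoods with disjoint interiors, some meridian has length less than $2$.
\end{corollary}

Adams, Colestock, Fowler, Gillam and Katerman \cite{ACFGK} proved the bound $3$ for alternating knots, and the bound $2$ has been conjectured. The argument is short enough that it may have been found elsewhere, and we make no claim of priority for this application.

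\subsection*{Outline}
The maximum principle is established in \S\ref{sec:colour}. We use it in \S\ref{sec:diffuse} to prove Theorems \ref{thm:alt} and \ref{thm:diffuse} and Corollary \ref{cor:dom}. Theorem \ref{thm:strong} is the subject of \S\ref{sec:strong}, which is independent of the other sections. Theorem \ref{thm:trace} and Corollary \ref{cor:meridian} are proved in \S\ref{sec:reps}.

\section{Colourings of alternating diagrams}\label{sec:colour}

A diagram is drawn on a closed oriented surface and has at least one crossing. It is \emph{connected} if its underlying $4$-valent graph is. An \emph{arc} runs from one undercrossing to the next. We write $(i,j,k)$ for a crossing with over-arc $j$ and under-arcs $i$ and $k$; the three arcs need not be distinct.

\subsection{A maximum principle}

Call a set $S$ of arcs \emph{closed} if $j\in S$ implies $i,k\in S$ at every crossing $(i,j,k)$.

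\begin{lemma}\label{lem:closed}
In a connected alternating diagram, a non-empty closed set of arcs contains every arc.
\end{lemma}

\begin{proof}
Form a directed graph whose vertices are the arcs, with edges $j\to i$ and $j\to k$ for each crossing $(i,j,k)$. It is connected as an undirected graph because the diagram is. Each arc has two ends, so each vertex has in-degree $2$. Each arc of an alternating diagram passes over exactly one crossing, so each vertex has out-degree $2$.

If $S$ is closed, then the $2|S|$ edges that start in $S$ also end in $S$. They account for all the edges that end in $S$. Hence no edge joins $S$ to its complement in either direction, and the complement is empty.
\end{proof}

\begin{proposition}\label{prop:max}
Let $\kappa$ be a function from the arcs of a connected alternating diagram to a set $X$, and let $h\colon X\to\bR$. Suppose that at each crossing $(i,j,k)$, either
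\[
\kappa(i)=\kappa(j)=\kappa(k)\qquad\text{or}\qquad h(\kappa(j))<\max\{h(\kappa(i)),h(\kappa(k))\}.
\]
Then $\kappa$ is constant.
\end{proposition}

\begin{proof}
Choose a value $x$ of $\kappa$ with $h(x)$ as large as possible. The second alternative cannot hold at a crossing with $\kappa(j)=x$. So $\kappa^{-1}(x)$ is closed, and Lemma \ref{lem:closed} applies.
\end{proof}

\subsection{The colouring of the branched cover}

Let $D$ be a diagram on $S^2$ of a link $L$, with Wirtinger generators $m_1,\dots,m_n$. The quotient of the link group by the squares of the meridians is
\[
\langle\, m_1,\dots,m_n \mid m_i^2=1,\ m_k=m_jm_im_j \text{ at each crossing }(i,j,k)\,\rangle ,
\]
and $\pi_1(\Sigma(L))$ is its subgroup of words of even length. Put $a_i=m_im_1$. Then $a_1=1$, and the $a_i$ generate $\pi_1(\Sigma(L))$ because $m_im_j=a_ia_j^{-1}$. At a crossing $(i,j,k)$ we have
\[
a_ja_i^{-1}a_j=m_jm_im_jm_1=a_k .
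\]
This proves the following form of Wada's observation.

\begin{lemma}\label{lem:wada}
For any homomorphism $\rho\colon\pi_1(\Sigma(L))\to\Gamma$, the elements $\rho(a_i)$ form a $\Gamma$-colouring of $D$. It is constant only if $\rho$ is trivial. \qed
\end{lemma}

For a crossing $c=(i,j,k)$ of any coloured diagram, set $g_c=a_j^{-1}a_i$. Relation \eqref{eq:wada} is then equivalent to
\begin{equation}\label{eq:mid}
a_i=a_jg_c,\qquad a_k=a_jg_c^{-1}.
\end{equation}
In $\pi_1(\Sigma(L))$ we have $g_c=m_1(m_jm_i)m_1$, a conjugate of the product of the two meridians at the crossing.

\section{Diffuse groups}\label{sec:diffuse}

\begin{proof}[Proof of Theorem \ref{thm:diffuse}]
Suppose that $\Gamma$ is diffuse, and consider a $\Gamma$-colouring of a connected alternating diagram. The finite set of colours has an extreme element $x$. At a crossing $c=(i,j,k)$ with $a_j=x$, both $xg_c$ and $xg_c^{-1}$ are colours by \eqref{eq:mid}. Thus $g_c=1$ and $a_i=a_k=x$. The arcs coloured $x$ form a closed set, so the colouring is constant by Lemma \ref{lem:closed}.

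Now suppose that $\Gamma$ has a non-empty finite subset $A$ without an extreme element. For each $x\in A$ choose $g_x\neq1$ such that $p(x)=xg_x$ and $q(x)=xg_x^{-1}$ lie in $A$. Replace $A$ by a minimal non-empty subset that is preserved by $p$ and $q$. The Markov chain on $A$ that applies $p$ or $q$ with equal probability is then irreducible. Its stationary distribution is positive and rational, so there are positive integers $n_x$ with
\begin{equation}\label{eq:stationary}
2n_y=\sum_{p(x)=y}n_x+\sum_{q(x)=y}n_x\qquad\text{for all }y\in A.
\end{equation}

For each $x\in A$ take $n_x$ small oriented discs, each containing one crossing. In each of them colour the over-strand $x$, and colour the two halves of the under-strand $p(x)$ and $q(x)$. There are $2n_y$ ends of over-strands with colour $y$. By \eqref{eq:stationary} there are equally many ends of under-strands with that colour. Pair them off, and join paired ends by bands that respect the orientations of the discs. Capping the boundary circles gives a diagram on a closed oriented surface.

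Each edge of this diagram joins an overcrossing to an undercrossing, so it is alternating. The colours satisfy \eqref{eq:wada} by construction. Since $p(x)\neq x$, the colouring is non-constant at every crossing. Any connected component is the required diagram.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:alt}]
The statement is vacuous for the unknot. Otherwise an alternating diagram of $L$ has a crossing, and it is connected because $L$ is non-split. Apply Lemma \ref{lem:wada} and Theorem \ref{thm:diffuse}.
\end{proof}

The proof is explicit. If $\pi_1(\Sigma(L))\neq1$, then the set $\{a_1,\dots,a_n\}$ has no extreme element, and its size is at most the number of crossings of the diagram.

\begin{proof}[Proof of Corollary \ref{cor:dom}]
Let $Y$ be Dunfield's manifold \cite[Appendix]{KR}, so that $\pi_1(Y)$ is infinite, diffuse and not left-orderable. A map $\Sigma(L)\to Y$ of non-zero degree induces a homomorphism whose image has finite index, and so is non-trivial. Theorem \ref{thm:alt} rules this out when $L$ is non-split and alternating.
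\end{proof}

\section{Strong sutured L-spaces}\label{sec:strong}

\subsection{Strong presentations}

Let $P=\langle x_1,\dots,x_n\mid r_1,\dots,r_n\rangle$ be a presentation with as many relators as generators. By a \emph{letter} we mean a single occurrence of some $x_i^{\epsilon}$, $\epsilon=\pm1$, in a relator. A \emph{term} of $P$ is a choice of one letter from each relator in which each generator is used once. It determines a permutation, and its \emph{sign} is the sign of that permutation times the product of the chosen exponents.

\begin{definition}
The presentation $P$ is strong if it has at least one term and all its terms have the same sign.
\end{definition}

This is the condition used in \cite{LL}; a related one appears in \cite{DPT}. The next lemma is a standard fact about sign-nonsingular matrices \cite{BS}. Given a positive weight $t_\ell$ for each letter $\ell$, let $A(t)$ be the matrix whose $(j,i)$ entry is the sum of $\epsilon t_\ell$ over the letters $\ell=x_i^\epsilon$ of $r_j$.

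\begin{lemma}\label{lem:sns}
$P$ is strong if and only if $A(t)$ is invertible for every choice of positive weights.
\end{lemma}

\begin{proof}
The determinant of $A(t)$ is the sum, over all terms, of the sign of the term times the product of the weights of its letters. So it cannot vanish if $P$ is strong.

Conversely, suppose that it never vanishes. Then there is a term, and $\det A(t)$ has constant sign because the set of weights is connected. Give weight $s$ to the letters of one term and weight $1$ to all other letters. The determinant becomes a polynomial of degree $n$ in $s$ whose leading coefficient is the sign of that term. Hence all terms have the same sign.
\end{proof}

\begin{proposition}\label{prop:strong}
A non-trivial group $\Gamma$ fails to be left-orderable if and only if it receives a non-trivial homomorphism from a group with a strong presentation.
\end{proposition}

\begin{proof}
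First suppose that $\Gamma$ is left-ordered and that $\rho$ is a non-trivial homomorphism to $\Gamma$ from the group presented by $P$. Let $d_i\in\{0,\pm1\}$ be the sign of $\rho(x_i)$, so that $d\neq0$. Each relator maps to the identity. Therefore the numbers $\epsilon d_i$, taken over the letters $x_i^\epsilon$ of one relator, either all vanish or include both signs. In both cases those letters can be weighted so that the corresponding entry of $A(t)d$ is zero. Doing this for each relator makes $A(t)$ singular, and $P$ is not strong.

For the converse we encode a case-by-case proof of non-orderability, of the kind used in \cite{CD}. A \emph{refutation} is a finite rooted binary tree with the following data:
\begin{itemize}
\item each internal node $v$ has a label $g_v\in\Gamma\setminus\{1\}$, and the two edges descending from it are marked $+1$ and $-1$;
\item each leaf $\lambda$ has a non-empty word $w_\lambda$ in symbols $x_v^\epsilon$, where $v$ is an ancestor of $\lambda$ and $\epsilon$ is the mark on the edge from $v$ towards $\lambda$;
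\item each $w_\lambda$ becomes $1$ under the substitution $x_v\mapsto g_v$.
\end{itemize}

Suppose that $\Gamma$ is not left-orderable. By Conrad's criterion \cite{Conrad}, there are $g_1,\dots,g_m\neq1$ such that for all signs $\epsilon_1,\dots,\epsilon_m$ the semigroup generated by $g_1^{\epsilon_1},\dots,g_m^{\epsilon_m}$ contains $1$. The complete binary tree of depth $m$ thus carries a refutation. Choose a refutation with as few nodes as possible. It has the following property:
\begin{itemize}
\item[$(*)$] for each internal node $v$ and each sign $\epsilon$, the symbol $x_v^\epsilon$ occurs in $w_\lambda$ for some leaf $\lambda$ below the edge at $v$ marked $\epsilon$.
\end{itemize}
Indeed, if $(*)$ failed, we could replace the subtree rooted at $v$ by the subtree below that edge.

Let $o$ be the root, and let $T$ be the subtree below the edge at $o$ marked $+1$. If $T$ has $n$ leaves, then it has $n-1$ internal nodes. Let $V$ consist of these nodes together with $o$, and put
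\[
P=\langle\, x_v\ (v\in V)\mid w_\lambda\ (\lambda\text{ a leaf of }T)\,\rangle .
\]
This presentation has $n$ generators and $n$ relators. The substitution $x_v\mapsto g_v$ defines a non-trivial homomorphism from its group to $\Gamma$. It remains to show that $P$ is strong.

Fix positive weights $t$ and a non-zero vector $d\in\bR^V$. We show that $A(t)d\neq0$, and for this we may assume that $d_o\geq0$. Call $v\in V$ \emph{good} if $d_v\neq0$ and $\epsilon d_u\geq0$ for each proper ancestor $u$ of $v$, where $\epsilon$ is the mark on the edge from $u$ towards $v$. Good nodes exist, for instance a node of least depth with $d_v\neq0$.

Let $v$ be a good node of greatest depth, and let $\epsilon$ be the sign of $d_v$. The edge at $v$ marked $\epsilon$ leads into $T$, since $\epsilon=+1$ if $v=o$. Every internal node $u$ below this edge has $d_u=0$. Otherwise one of least depth with $d_u\neq0$ would be good and deeper than $v$.

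By $(*)$, some leaf $\lambda$ below this edge has $x_v^\epsilon$ in its word. Each letter $x_u^{\eta}$ of $w_\lambda$ satisfies $\eta d_u\geq0$, and the inequality is strict when $u=v$. The entry of $A(t)d$ indexed by $\lambda$ is therefore positive. Lemma \ref{lem:sns} now shows that $P$ is strong.
\end{proof}

\subsection{The proof of Theorem \ref{thm:strong}}

We use the conventions of \cite{Juhasz}. Let $(F,\boldsymbol\alpha,\boldsymbol\beta)$ be a balanced diagram for $(M,\gamma)$, with oriented curves and with $R_-=R_-(\gamma)$ connected. Then $M$ is built from $R_-\times I$ by attaching $1$-handles dual to the curves $\alpha_i$ and $2$-handles along the curves $\beta_j$. The quotient of $\pi_1(M)$ by the normal closure of $\pi_1(R_-)$ therefore has a presentation $P$ with a generator for each $\alpha_i$ and a relator for each $\beta_j$. The relator lists the signed intersections of $\beta_j$ with the $\alpha$-curves in order.

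The terms of $P$ are the points of $\bT_\alpha\cap\bT_\beta$. The sum of their signs is the determinant of the exponent-sum matrix, which presents $H_1(M,R_-;\bZ)$. Hence $P$ is strong exactly when this group is finite and has order $|\bT_\alpha\cap\bT_\beta|$. With Proposition \ref{prop:strong}, this gives (b) $\Rightarrow$ (a).

For (a) $\Rightarrow$ (b) it is enough to realize an arbitrary strong presentation $P$ by such a diagram. Take an oriented circle $\beta_j$ for each relator, and mark on it one point for each letter of $r_j$, in order. Take an oriented circle $\alpha_i$ for each generator, and mark on it one point for each occurrence of $x_i^{\pm1}$, in any order. Identify corresponding marked points. Thicken the resulting $4$-valent graph to an oriented surface $F_0$ with boundary, so that the curves cross transversely at each vertex with sign equal to the exponent of its letter.

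Every component of $F_0\setminus\boldsymbol\alpha$ and of $F_0\setminus\boldsymbol\beta$ meets $\partial F_0$. We can thus attach bands along $\partial F_0$ to obtain an oriented surface $F$ for which $F\setminus\boldsymbol\alpha$ and $F\setminus\boldsymbol\beta$ are connected. Then $(F,\boldsymbol\alpha,\boldsymbol\beta)$ is a balanced diagram. The surface $R_-$ is the compression of $F$ along $\boldsymbol\alpha$, so it is connected, and the presentation read from the diagram is $P$. \qed

\medskip

Applying Theorem \ref{thm:strong} to Dunfield's group gives a strong sutured L-space for which $\pi_1(M)/\langle\!\langle\pi_1(R_-)\rangle\!\rangle$ has a non-trivial diffuse quotient. By Theorem \ref{thm:alt}, this never happens for the branched cover of a non-split alternating link.

\section{Representations with values in $PSL_2(\bC)$}\label{sec:reps}

\subsection{The branched cover}

\begin{proof}[Proof of Theorem \ref{thm:trace}]
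Let $\|\cdot\|$ be the Euclidean norm on complex $2\times2$ matrices. Both $\|x\|$ and $|\tr x|$ are well defined for $x\in PSL_2(\bC)$. For $x,g\in SL_2(\bC)$ we have $xg+xg^{-1}=(\tr g)x$, and so
\begin{equation}\label{eq:triangle}
|\tr g|\,\|x\|\leq\|xg\|+\|xg^{-1}\| .
\end{equation}
Equality forces $xg=s\,xg^{-1}$ for some $s>0$. Comparing determinants then gives $s=1$, whence $g^2=I$ and $g=\pm I$.

Suppose that each crossing $c=(i,j,k)$ has $\rho(g_c)=1$ or $|\tr\rho(g_c)|\geq2$. In the first case, the three arcs at $c$ have the same colour by \eqref{eq:mid}. If instead $\rho(g_c)\neq1$, then \eqref{eq:mid} and the strict form of \eqref{eq:triangle} give
\[
2\|\rho(a_j)\|<\|\rho(a_i)\|+\|\rho(a_k)\| .
\]
By Proposition \ref{prop:max} the colouring is constant. This contradicts Lemma \ref{lem:wada}.

Now let $\Sigma(L)$ dominate a closed hyperbolic manifold $Y$. Composing the induced homomorphism with the holonomy of $Y$ gives a non-trivial $\rho$. The element $\rho(g_c)$ found above is loxodromic. If its complex length is $\ell+\sqrt{-1}\,\theta$, then
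\[
4>|\tr\rho(g_c)|^2=2(\cosh\ell+\cos\theta).
\]
Hence $\cosh\ell<3$, that is, $\ell<2\log(1+\sqrt2)$.
\end{proof}

\subsection{The link complement}

For a non-zero $v\in\bC^2$, define $T_v\in SL_2(\bC)$ by
\[
T_v(w)=w+\det(v,w)\,v .
\]
Every parabolic element of $PSL_2(\bC)$ is represented by $T_v$ for a vector $v$ that is unique up to sign, and $gT_vg^{-1}=T_{gv}$ for $g\in SL_2(\bC)$. This description of parabolic representations is used in \cite{IK}. The determinants that appear below are closely related to the crossing labels of \cite{TT}.

\begin{proof}[Proof of Corollary \ref{cor:meridian}]
Orient the link $L$ and choose an alternating diagram. It is connected because $L$ is hyperbolic. The holonomy sends the Wirtinger generator $m_i$ to the class of some $T_{v_i}$. At a crossing $(i,j,k)$, put $\delta=\det(v_j,v_i)$. The Wirtinger relation reads $T_{v_k}=T_{v_j}^{\pm1}T_{v_i}T_{v_j}^{\mp1}$. It holds in $SL_2(\bC)$, since both sides have trace $2$. Thus
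\begin{equation}\label{eq:spinor}
v_k=\pm(v_i\pm\delta v_j).
\end{equation}

We claim that $0<|\delta|<2$ at some crossing. Suppose not, and colour the arc $i$ by the pair $\pm v_i$.

If $\delta=0$, then $m_i$ and $m_j$ fix the same point at infinity. They are therefore oriented meridians of the same component, and so are conjugate. A conjugating element fixes that point, so it lies in the abelian peripheral subgroup. Hence $m_i=m_j=m_k$, and the three colours agree.

If $|\delta|\geq2$, then \eqref{eq:spinor} gives $\det(v_i,v_k)=\pm\delta^2\neq0$, so $v_i$ and $v_k$ are linearly independent. The triangle inequality is then strict:
\[
2|v_j|\leq|\delta|\,|v_j|<|v_i|+|v_k| .
\]

By Proposition \ref{prop:max}, all the $v_i$ agree up to sign. The link group is then abelian, which is absurd. This proves the claim.

Fix a crossing with $0<|\delta|<2$. Let $B_i$ and $B_j$ be the horoballs that cover the chosen cusp neighbourhoods and are preserved by $m_i$ and $m_j$ respectively. Let $\ell_i$ and $\ell_j$ be the corresponding meridian lengths. Conjugate so that $v_j=(1,0)$. Then $m_j$ acts on the upper half-space by $z\mapsto z+1$, and $B_j$ is the region above height $1/\ell_j$.

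Choose $g\in SL_2(\bC)$ with first column $v_i$. Its lower left entry is $\delta$. Since $g^{-1}T_{v_i}g$ is also the translation $z\mapsto z+1$, the horoball $g^{-1}B_i$ is the region above height $1/\ell_i$. So $B_i$ is a Euclidean ball of diameter $\ell_i/|\delta|^2$, tangent to the boundary plane. The horoballs $B_i$ and $B_j$ have distinct centres, and hence disjoint interiors. It follows that $\ell_i/|\delta|^2\leq1/\ell_j$, that is,
\[
\ell_i\ell_j\leq|\delta|^2<4 .
\]
One of the two lengths is therefore less than $2$. For a knot they are equal.
\end{proof}

\end{document}
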